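\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A sharp gap for the stable 4-genus of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Baader and Lewark's theorem on the gap between the genus and the stable topological 4-genus of prime homogeneous knots. It uses no number theory and raises their constant $1/3$ to the optimal value $1/2$.
\end{abstract}
\maketitle

\section{Introduction}
For a knot $K\subset S^3$, let $g(K)$ be its genus and $g_t(K)$ its topological 4-genus, that is, the least genus of a locally flat oriented surface in $B^4$ bounded by $K$. Write $K^n$ for the connected sum of $n$ copies of $K$. Since $g_t$ is subadditive, Livingston's stable 4-genus~\cite{stable} satisfies
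\[
\widehat{g_t}(K)=\lim_{n\to\infty}\frac{g_t(K^n)}{n}=\inf_{n\geq 1}\frac{g_t(K^n)}{n}.
\]
Baader~\cite{baader} used Freedman's disc theorem to show $\widehat{g_t}(K)<g(K)$ for many knots with indefinite Seifert form, and Feller and Lewark~\cite{FL} later weakened his hypothesis. A uniform gap, $g(K)-\widehat{g_t}(K)\geq 1/3$, was found by Baader and Lewark~\cite{BL} for all prime homogeneous knots that are neither positive nor negative. In this note we prove their theorem more simply, and with a better constant.

Homogeneous knots are due to Cromwell~\cite{cromwell}. As in~\cite{BL}, we call a diagram \emph{homogeneous} if any two crossings attached to the same Seifert circle from the same side have equal signs. Alternating diagrams have this property. A knot is homogeneous if it has such a diagram, and \emph{positive} (\emph{negative}) if it has a diagram with only positive (negative) crossings.

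\begin{theorem}\label{thm:main}
Every prime homogeneous knot $K$ that is neither positive nor negative satisfies $g(K)-\widehat{g_t}(K)\geq 1/2$.
\end{theorem}

Iltgen's lower bound for twist knots~\cite{iltgen} shows that $1/2$ cannot be increased; see Example~\ref{ex:twist}. He also obtained the gap $1/2$ for the $n$-twist knot whenever the negative Pell equation $x^2-(4n+1)y^2=-1$ has an integer solution.

We keep the outline of~\cite{BL}: find two curves on a Seifert surface, cancel the framing of one of them in a connected sum, and apply Freedman's theorem. In~\cite{BL}, the cancellation requires an integer solution of a quadratic equation in four variables, which comes from Watson's integral Hasse principle and a construction of solutions modulo every prime power. Our observation is that the stable genus allows us to treat many handles at once, so that a solution in symmetric integer \emph{matrices} is enough. In matrices, even the negative Pell equation is trivial to solve: take $y=1$ and $x=\sqrt{4n}$. We also find the two curves more directly, as the boundaries of the two regions beside a single edge of the diagram.

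The proof relies on the following three results, all of which are needed in~\cite{BL} too.
\begin{itemize}
\item[(C)] Seifert's algorithm turns a homogeneous diagram of $K$ into a surface of genus $g(K)$~\cite{cromwell}.
\item[(F)] A knot with Alexander polynomial $1$ bounds a locally flat disc in $B^4$ \cite{freedman}, \cite[Theorem~11.7B]{FQ}.
\item[(M)] For a compact connected oriented surface $F$ with one boundary component, every automorphism of $H_1(F)$ preserving the intersection form is induced by a diffeomorphism~\cite[Chapter~6]{primer}.
\end{itemize}

\section{Proof of the main theorem}
We need one lemma on diagrams, one on matrices and one on surfaces. The Seifert form of a surface is always denoted by $A$. Thus $A(x,x)$ is the framing of a curve $x$, and $A(x,y)-A(y,x)$ is the intersection number of $x$ and $y$.

\begin{lemma}\label{lem:diagram}
A knot $K$ as in Theorem~\ref{thm:main} has a Seifert surface $\Sigma$ of genus $g(K)$ with classes $a,b\in H_1(\Sigma)$ such that
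\begin{equation}\tag{$*$}\label{eq:pair}
A(a,b)=1,\qquad A(b,a)=0,\qquad A(a,a)\cdot A(b,b)<0.
\end{equation}
\end{lemma}
\begin{proof}
Let $D\subset S^2$ be a homogeneous diagram of $K$ with as few crossings as possible. It has crossings of both signs. It is also prime, meaning that no circle meets $D$ transversely in two points and has crossings on both sides. Indeed, such a circle would split $D$ into two smaller homogeneous diagrams, one of which would represent the prime knot $K$. In particular, $D$ has no nugatory crossing.

Let $\Gamma\subset S^2$ be the connected trivalent graph formed by the Seifert circles and one arc for each crossing. Its faces, which we take to be closed, correspond to the regions of $D$. As no crossing is nugatory, no edge has the same face on both sides, so the faces are discs. Build $\Sigma\supset\Gamma$ from disjoint Seifert discs that lie below $S^2$ and meet it at right angles, together with a half-twisted band along each arc. By~(C), $\Sigma$ has genus $g(K)$.

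Following the knot, we find an edge $e$ of $D$ that joins a positive crossing $c_+$ to a negative crossing $c_-$. It is part of a Seifert circle $S$, and by homogeneity the arcs $c_+$ and $c_-$ lie on opposite sides of $S$. Let $U_\pm$ be the face adjacent to $e$ on the side of $c_\pm$, and let $\gamma_\pm=\partial U_\pm\subset\Sigma$; see Figure~\ref{fig:edge}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\fill[black!10] (1.5,0) rectangle (4.5,1.1);
\fill[black!22] (0,0) rectangle (3,-1.1);
\draw (-1,0) -- (5.5,0) node[right] {$S$};
\draw (1.5,0) -- node[left] {$c_+$} (1.5,1.1);
\draw (3,0) -- node[right] {$c_-$} (3,-1.1);
\draw (4.5,0) -- (4.5,1.1);
\draw (0,0) -- (0,-1.1);
\draw[line width=2pt] (1.5,0) -- node[above] {$e$} (3,0);
\node at (3.5,0.6) {$U_+$};
\node at (1,-0.6) {$U_-$};
\end{tikzpicture}
\caption{The graph $\Gamma$ near the edge $e$.}
\label{fig:edge}
\end{figure}

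Consecutive crossing arcs on the boundary of a face are attached to a common Seifert circle from the same side. So all crossings on $\gamma_\pm$ have the sign of $c_\pm$. Take an annular neighbourhood of $\gamma_\pm$ in $\Sigma$, and fold its parts in the Seifert discs away from $U_\pm$. It then lies flat in $S^2$, except for one half twist per band, whose handedness is given by the sign of the crossing. Hence the framings of $\gamma_+$ and $\gamma_-$ are non-zero and of opposite signs.

Next, we have $U_+\cap U_-=e$. Otherwise, $\Gamma$ being trivalent, the two faces would share a second edge $e'$. A circle in $U_+\cup U_-$ crossing $e$ and $e'$ would then separate $c_+$ from $c_-$, although $D$ is prime.

A neighbourhood of $e$ in $\Sigma$ is a disc with four exits. In cyclic order, they lead along $S$, $c_+$, $c_-$, $S$, and are taken by $\gamma_-,\gamma_+,\gamma_-,\gamma_+$. So the two curves have intersection number $\pm1$. Finally, push $\gamma_-$ off $\Sigma$ to the side that faces away from $U_+$ along $e$. The result misses the disc $U_+$, so it does not link $\gamma_+$. Therefore one of $A(\gamma_+,\gamma_-)$ and $A(\gamma_-,\gamma_+)$ is $0$, and the other is $\pm1$. Suitably ordered and oriented, the two curves satisfy~\eqref{eq:pair}.
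\end{proof}

The next lemma takes the place of all the number theory in~\cite{BL}. The matrices in it are familiar from Clifford algebras; we borrow the recursion from Huang~\cite[Lemma~2.2]{huang}.

\begin{lemma}\label{lem:root}
For every integer $m\geq0$, there is a symmetric integer matrix $R$ of some size $N\geq 1$ with $R^2=mI$.
\end{lemma}
\begin{proof}
For $m=0$, take $R=(0)$. If $R$ works for $m$, then
$\left(\begin{smallmatrix}R&I\\ I&-R\end{smallmatrix}\right)$
works for $m+1$.
\end{proof}

Part (i) of the last lemma is the usual way of applying Freedman's theorem (compare \cite{baader,BFLL,BL,feller}), and we recall its proof. Part (ii) is the new step.

\begin{lemma}\label{lem:surface}
\leavevmode
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item Let $F$ be a Seifert surface of a knot $J$. Suppose that on some classes $v_1,\dots,v_N,b_1,\dots,b_N\in H_1(F)$, the Seifert form is given by the matrix
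\[
M=\begin{pmatrix}0&I\\0&qI\end{pmatrix}
\]
with $N\times N$ blocks and $q\in\mathbb{Z}$. Then $g_t(J)\leq g(F)-N$.
\item Let $\Sigma$ be a Seifert surface of a knot $K$, with classes $a,b\in H_1(\Sigma)$ satisfying~\eqref{eq:pair}. Then $\widehat{g_t}(K)\leq g(\Sigma)-1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(i)} The intersection matrix $M-M^\top$ of the given classes is the standard symplectic matrix, so they extend to a symplectic basis of $H_1(F)$. By~(M), this basis is the image of a standard one under a diffeomorphism. Hence the given classes are a basis of $H_1(T)$ for a subsurface $T$ in the interior of $F$, of genus $N$ and with one boundary component. The knot $\partial T$ has Seifert matrix $M$, and
\[
\det(tM-M^\top)=\det\begin{pmatrix}0&tI\\-I&(t-1)qI\end{pmatrix}=t^N.
\]
By~(F), $\partial T$ bounds a locally flat disc in $B^4$. The union of this disc with $F\setminus T$, pushed into $B^4$, has genus $g(F)-N$ and boundary $J$.

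\medskip
\textbf{(ii)} Put $p=A(a,a)$ and $q=A(b,b)$. As $pq<0$, Lemma~\ref{lem:root} gives a symmetric integer $N\times N$ matrix $R$ with $R^2=-4pqI$. Put $X=R-I$.

Let $F$ be the boundary connected sum of $2N$ copies of $\Sigma$. It is a Seifert surface of $K^{2N}$, and its Seifert form is the orthogonal sum of those of the copies. For $1\leq i\leq N$, write $a_i,b_i$ for the classes $a,b$ in the $i$-th copy, and $a_i',b_i'$ for those in the $(N+i)$-th copy. Define
\[
v_i=a_i+2p\,b_i'+\sum_{k=1}^N X_{ik}\,a_k'.
\]
Then $A(v_i,b_j)=\delta_{ij}$, $A(b_i,v_j)=0$ and $A(b_i,b_j)=q\delta_{ij}$. Since $X$ is symmetric, the matrix with entries $A(v_i,v_j)$ is
\[
pI+pX^2+2pX+4p^2qI=p\,(R^2+4pqI)=0.
\]
Part (i) now yields $g_t(K^{2N})\leq 2Ng(\Sigma)-N$. Divide by $2N$.
\end{proof}

Applying Lemma~\ref{lem:surface}(ii) to the surface of Lemma~\ref{lem:diagram} proves Theorem~\ref{thm:main}.

\section{Applications and examples}
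The same computation makes \cite[Theorem~1]{baader} quantitative. The resulting statement implies both propositions in \cite[Section~3]{BL}.

\begin{prop}
Suppose that a genus-minimal Seifert surface of a knot $K$ contains a curve of framing $\pm1$, and that the signature satisfies $|\sigma(K)|<2g(K)$. Then $g(K)-\widehat{g_t}(K)\geq1/2$.
\end{prop}
\begin{proof}
Let $a$ be the class of the curve, and $p=A(a,a)=\pm1$. Since $a$ is primitive, there is a class $b$ with $A(a,b)-A(b,a)=1$. Adding a multiple of $a$ to $b$, we arrange that $A(b,a)=0$ and $A(a,b)=1$. The symmetrised Seifert form is non-degenerate and not definite, so there is a class $c$ such that $r=A(c,c)$ satisfies $pr<0$. Put $s=A(a,c)+A(c,a)$, and use Lemma~\ref{lem:root} to choose $R$ with $R^2=(s^2-4pr-1)I$. With copies labelled as before, let
\[
X=R-sI,\qquad v_i=a_i+2p\,c_i'+\sum_{k=1}^N X_{ik}\,a_k'.
\]
The matrix with entries $A(v_i,v_j)$ is $p\,(I+X^2+2sX+4prI)=0$. So Lemma~\ref{lem:surface}(i) applies to the classes $v_i,b_i$ and gives $g_t(K^{2N})\leq 2Ng(K)-N$.
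\end{proof}

\begin{example}\label{ex:twist}
For $n\geq1$, the $n$-twist knot $K_n$ is a prime alternating knot of genus one. Up to mirroring, it has the Seifert matrix
\[
\begin{pmatrix}1&1\\0&-n\end{pmatrix}.
\]
Both $K_n$ and its mirror image have Conway polynomial $1-nz^2$, whereas the Conway polynomial of a positive knot has non-negative coefficients~\cite{cromwell}. So Theorem~\ref{thm:main} applies, and gives the second of the inequalities
\[
\frac12-\frac{6}{2n+7}\ \leq\ \widehat{g_t}(K_n)\ \leq\ \frac12.
\]
The first was proved by Iltgen~\cite{iltgen} with Casson--Gordon invariants. Thus $g(K_n)-\widehat{g_t}(K_n)$ tends to $1/2$, and the constant in Theorem~\ref{thm:main} is optimal, even among alternating knots.
\end{example}

\begin{example}
Baader and Lewark show that the standard Seifert surface of $K_5\# K_5$ has no non-zero homology class of framing $0$. For this reason, removing a single handle cannot give more than $1/3$. However, two handles can be removed from four copies. Here $-4pq=20$, and $R=\left(\begin{smallmatrix}4&2\\2&-4\end{smallmatrix}\right)$ produces the classes
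\[
v_1=a_1+2b_1'+3a_1'+2a_2',\qquad v_2=a_2+2b_2'+2a_1'-5a_2',
\]
which show that $g_t(K_5^4)\leq2$.

In general, the matrices of Lemma~\ref{lem:root} are far larger than necessary. A classical use of Lagrange's four-square theorem reduces their size to $8$: if $L$ is the matrix of left multiplication by an integer quaternion whose coefficients have square sum $m$, then $R=\left(\begin{smallmatrix}0&L\\L^\top&0\end{smallmatrix}\right)$ satisfies $R^2=mI$. Hence $g_t(K^{16})\leq16g(K)-8$ for every knot $K$ as in Theorem~\ref{thm:main}. Our argument does not recover the intermediate inequality $g_t(K^3)\leq3g(K)-1$ of~\cite{BL}.
\end{example}

\end{document}
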